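# A direct proof of well-posedness for the nonlocal Cahn–Hilliard equation with nonlocal dynamic boundary condition and singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lv and Wu proved that this bulk–surface system is well posed for every kinetic parameter $L\in[0,\infty]$, using a Galerkin limit, a Yosida limit and two singular limits in $L$. We give a short, self-contained proof that takes one limit, treats all $L$ at once and never regularizes the potential. The singularity is handled by the intermediate value theorem. Convergence, uniqueness and the energy equality all follow from one convexity inequality. We then deduce the other main results of Lv and Wu under weaker hypotheses. In particular, for $L>0$, strict separation needs no growth condition on the potentials.

## 1. The theorem and its background

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with smooth boundary $\Gamma$. We regard a pair $z=(z_\Omega,z_\Gamma)$ as one function on the disjoint union $X=\Omega\sqcup\Gamma$, with volume measure on $\Omega$ and surface measure on $\Gamma$. Thus $W^{k,q}(X)=W^{k,q}(\Omega)\times W^{k,q}(\Gamma)$, and $\nabla$ is the tangential gradient on $\Gamma$. Let $H=L^2(X)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Put
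$$[z]=z_\Omega|_\Gamma-z_\Gamma,\qquad \mathcal Jz=\Big(\int_\Omega J(\cdot-y)z_\Omega(y)\,dy,\ \int_\Gamma K(\cdot-y)z_\Gamma(y)\,dS_y\Big),\qquad a=\mathcal J1.$$
The system is
$$\partial_tu_\Omega=\Delta\mu_\Omega,\qquad \partial_tu_\Gamma=\Delta_\Gamma\mu_\Gamma-\partial_n\mu_\Omega,\qquad L\,\partial_n\mu_\Omega=-[\mu],$$
$$\mu=M(u):=au-\mathcal Ju+\beta(u)+\pi(u),\qquad u(0)=u_0.$$
For $L=\infty$ the coupling condition means $\partial_n\mu_\Omega=0$. The functions $\beta,\pi$, and the constant $\gamma$ below, may be different on $\Omega$ and on $\Gamma$.

Let $V=H^1(X)$ if $L>0$, and $V=\{z\in H^1(X):[z]=0\}$ if $L=0$. Define $A:V\to V'$ by
$$\langle Az,\zeta\rangle=\int_X\nabla z\cdot\nabla\zeta+\chi\int_\Gamma[z][\zeta],$$
where $\chi=1/L$ for $0<L<\infty$ and $\chi=0$ otherwise.

The kernel of $A$ consists of the functions that are constant on each *cell*. For $L<\infty$ the only cell is $X$. For $L=\infty$ the cells are $\Omega$ and the components of $\Gamma$. The orthogonal projection $P$ onto $\ker A$ takes the mean over each cell, and it extends to $V'$.

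We assume the following.

- **(A1)** $J\in W^{1,1}(\mathbb R^d)$ and $K\in W^{2,r}(\mathbb R^d)$, $r>1$, are even.
- **(A2)** $\beta=\widehat\beta'$ with $\widehat\beta\in C[-1,1]\cap C^2(-1,1)$. Moreover $\beta'\ge\alpha>0$, and $\beta(s)\to\pm\infty$ as $s\to\pm1$.
- **(A3)** $\pi=\widehat\pi'$ is $\gamma$-Lipschitz on $\mathbb R$, and $a+\frac{\alpha}{1+\alpha}-\gamma\ge2c$ on $X$ for some $c>0$.
- **(A4)** $|u_0|\le1$ a.e. and $\|Pu_0\|_\infty<1$.

These follow from (A1)–(A4) of [LW]. For $L=\infty$, that paper uses the Poincaré inequality on $\Gamma$, so $\Gamma$ is connected there and our (A4) is the same as theirs.

The energy is
$$E(u)=\Phi(u)-\tfrac12(\mathcal Ju,u),\qquad \Phi(u)=\int_X\Big(\tfrac12au^2+\widehat\beta(u)+\widehat\pi(u)\Big).$$
A *weak solution* on $[0,T]$ is a pair $(u,\mu)$ with $|u|<1$ a.e. and
$$u\in H^1(0,T;V'),\qquad u,\ \beta(u)\in L^2(0,T;H^1(X)),\qquad \mu\in L^2(0,T;V),$$
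$$u'+A\mu=0,\qquad \mu=M(u),\qquad u(0)=u_0.$$
Together with the energy equality (1) below, this is [LW, Definition 2.1]. For $L=0$, the requirement $\mu\in V$ expresses the boundary condition $[\mu]=0$.

By Poincaré's inequality, $\|z\|_V^2=\langle(A+P)z,z\rangle$ defines a norm on $V$ equivalent to the $H^1$ norm. Let $\|\cdot\|_*$ be the dual norm. On $\ker P$ it is the dual norm used in [LW]. For fixed $T$, write
$$\mathcal N_L(w)^2=\sup_{0\le t\le T}\|w(t)\|_*^2+\int_0^T\|w\|^2\,dt.$$

**Theorem 1** ([LW, Theorems 2.1 and 2.2]). *Assume (A1)–(A4) and let $L\in[0,\infty]$. For every $T>0$ there is exactly one weak solution. It satisfies*
$$E(u(t))+\int_0^t\langle A\mu,\mu\rangle\,ds=E(u_0)\qquad\text{for every }t\ge0.\tag{1}$$
*Two weak solutions with $Pu_0=P\tilde u_0$ satisfy*
$$\mathcal N_L(u-\tilde u)\le C_T\|u_0-\tilde u_0\|_*.\tag{2}$$

### 1.2 Previous proofs

Knopf and Signori [KS] introduced the model and treated regular potentials. They used its gradient-flow structure for $0<L<\infty$ and then let $L\to0$ and $L\to\infty$.

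Theorem 1 is due to Lv and Wu [LW]. Theirs is the only proof I know, and it is the one quoted in their sequel [LW2]. They regularize $\beta$, solve a Galerkin system, and remove both approximations by compactness. The cases $L=0$ and $L=\infty$ each need new uniform estimates and another limit. The energy equality is obtained through a separate time-regularity estimate.

For related equations with Neumann conditions, existence proofs also regularize the potential [GGG, AT], or characterize a subdifferential and apply maximal monotone operator theory [ABG].

### 1.3 What is new

Sections 2 and 3 contain the whole proof of Theorem 1. It is simpler in three ways.

1. The implicit Euler step is solved for the singular potential itself. The Lagrange multiplier comes from the intermediate value theorem, and $|u|<1$ comes with it.
2. One inequality, (6), bounds the chemical potential, shows that the scheme is Cauchy, and gives both (1) and (2).
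3. There is one limit, and the argument is the same for every $L$.

We use basic facts about Sobolev spaces, the direct method, and the lemmas of Fatou and Gronwall. We use no existence theorem for evolution equations, no monotone operator theory, no Aubin–Lions lemma and no result of [LW].

Sections 4–6 are not needed for Theorem 1. They prove the remaining main theorems of [LW], with these improvements.

| Result | In [LW] | Here |
|---|---|---|
| Regularization | needs $J\in L^2$ if $L=0$ | no extra hypothesis |
| Strict separation, $0<L<\infty$ | same $\beta$ on $\Omega$ and $\Gamma$, growth conditions at $\pm1$ | no extra hypothesis |
| Yosida rate $\varepsilon^{1/2}$ | needs $J\in L^2$, $\gamma<\inf a$, $0<L<\infty$ | no extra hypothesis |
| Rates as $L\to0$, $L\to\infty$ | $L^{1/2}$, $L^{-1/4}$, need $J\in L^2$ | $L^{1/2}$, $L^{-1/2}$, no extra hypothesis |

Several ingredients are classical. Cauchy estimates for the implicit scheme are standard for gradient flows [NSV]. Inverting the logarithmic nonlinearity appears in [GZ]. Lemma 2 is a variant of the mean-value estimate of [KNP], and the two-sided difference quotient in Section 3 follows an idea of [AL].

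## 2. Three lemmas

We begin with some elementary facts.

**The spaces.** $V$ is dense in $H$. For $L=0$, extend a smooth function from $\Gamma$ to $\overline\Omega$ and add elements of $C_c^\infty(\Omega)$. Hence $H\subset V'$, and a bounded sequence in $H$ that converges in $V'$ converges weakly in $H$.

Let $S=(A+P)^{-1}:V'\to V$ be the Riesz map, so that $\|f\|_*^2=\langle f,Sf\rangle$. Since $AP=PA=0$,
$$AS=I-P,\qquad SA=I-P,\qquad \|Az\|_*^2=\langle Az,z\rangle=\|z-Pz\|_V^2.$$
Consequently, if $w\in H^1(0,T;V')\cap L^2(0,T;H)$, $\xi\in L^2(0,T;V)$ and $w'+A\xi=f$, then $(Pw)'=Pf$ and
$$\frac12\frac d{dt}\|w\|_*^2+(\xi,w-Pw)=\langle f,Sw\rangle.\tag{3}$$

**The kernels.** The operator $\mathcal J$ is symmetric, and
$$\mathcal J:L^q(X)\to W^{1,q}(X)\quad\text{is bounded for }1\le q\le\infty.\tag{4}$$
On $\Omega$ this is Young's inequality. On $\Gamma$ the trace theorem gives
$$\sup_{x\in\Gamma}\int_\Gamma(|K|+|\nabla K|)(x-y)\,dS_y\le C\|K\|_{W^{2,r}}.$$
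Schur's test then gives (4) for smooth even $K$, and the general case follows by mollification. In particular $a\in W^{1,\infty}(X)$, and $\mathcal J$ is compact on $H$.

**The nonlinearity.** Let $g(x,s)=a(x)s+\beta(s)+\pi(s)$, so that $M(u)=g(u)-\mathcal Ju$. By (A2) and (A3), $g(x,\cdot)$ is a bijection from $(-1,1)$ onto $\mathbb R$ with slope at least $2c$. Let
$$h(x,\cdot):\mathbb R\to(-1,1)$$
be its inverse. On each of $\Omega$ and $\Gamma$, the function $h$ is jointly Lipschitz, because
$$2c\,|h(x,s)-h(x',s')|\le|s-s'|+|a(x)-a(x')|.$$
We suppress $x$ from now on. Put
$$\mathcal B=\{z\in H:|z|\le1\},\qquad \mathcal D=\{u\in H:|u|<1\text{ a.e.},\ g(u)\in H\}.$$
The slope bound gives
$$\Phi(z)\ge\Phi(u)+(g(u),z-u)+c\|z-u\|^2\qquad(u\in\mathcal D,\ z\in\mathcal B).\tag{5}$$
On $\mathcal B$, the functional $\Phi$ is bounded, continuous and convex. Since $\mathcal J$ is compact, $E$ is bounded and weakly lower semicontinuous on $\mathcal B$.

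**Lemma 1 (convexity).** *There is $\lambda>0$ such that, for $u\in\mathcal D$ and $z\in\mathcal B$,*
$$E(z)\ge E(u)+(M(u),z-u)+\frac c2\|z-u\|^2-\frac\lambda2\|z-u\|_*^2.\tag{6}$$
*In particular, for $u,z\in\mathcal D$,*
$$(M(u)-M(z),u-z)\ge c\|u-z\|^2-\lambda\|u-z\|_*^2.\tag{7}$$

*Proof.* By Ehrling's argument, there is $\lambda$ with
$$(\mathcal Jw,w)\le c\|w\|^2+\lambda\|w\|_*^2\qquad(w\in H).\tag{8}$$
Indeed, otherwise there are $w_n$ with $\|w_n\|=1$ and $(\mathcal Jw_n,w_n)>c+n\|w_n\|_*^2$. Then $w_n\to0$ in $V'$, hence weakly in $H$. So $\mathcal Jw_n\to0$ in $H$, a contradiction.

Expanding the quadratic part of $E$ and using (5) and (8) gives (6). Exchanging $u$ and $z$ and adding gives (7). ∎

**Lemma 2 (bounds).** *Let $u\in\mathcal D$, $\|Pu\|_\infty\le m<1$ and $\mu=M(u)\in V$. Then*
$$\|\mu\|_V+\|u\|_{H^1(X)}+\|\beta(u)\|_{H^1(X)}\le C_m(1+\|A\mu\|_*).$$

*Proof.* Since $E$ is bounded on $\mathcal B$, (6) gives $(\mu,z-u)\le C$ for all $z\in\mathcal B$. Take $z=\operatorname{sign}(P\mu)\in\ker A$. Then
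$$(1-m)\|P\mu\|_{L^1}\le(P\mu,z-Pu)=(\mu,z-u)+(\mu-P\mu,u)\le C(1+\|A\mu\|_*).$$
This bounds $\|\mu\|_V$, because $\ker A$ is finite-dimensional and $\|\mu-P\mu\|_V=\|A\mu\|_*$. The other bounds follow from (4), the Lipschitz continuity of $h$, $a$ and $\pi$, and the identities
$$u=h(\mu+\mathcal Ju),\qquad \beta(u)=\mu+\mathcal Ju-au-\pi(u).\qquad∎$$

Let $\mathcal B_0=\{z\in\mathcal B:Pz=Pu_0\}$. This set is convex and weakly compact in $H$.

**Lemma 3 (one time step).** *For $\bar u\in\mathcal B_0$ and $\tau>0$ there is $u\in\mathcal B_0\cap\mathcal D$ such that $\mu=M(u)\in V$ and*
$$\frac{u-\bar u}\tau+A\mu=0,\qquad E(u)+\frac\tau2\|A\mu\|_*^2\le E(\bar u).$$

*Proof.* By the direct method, $E(z)+\frac1{2\tau}\|z-\bar u\|_*^2$ has a minimizer $u$ on $\mathcal B_0$. Put
$$f=\mathcal Ju-\tau^{-1}S(u-\bar u)\in H.$$
Compare $u$ with $u+s(z-u)$, use the convexity of $\Phi$, and let $s\downarrow0$. This gives
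$$\Phi(z)\ge\Phi(u)+(f,z-u)\qquad(z\in\mathcal B_0).\tag{9}$$

We now write down a competitor that must equal $u$. On each cell, the mean of $h(f+s)$ is continuous in $s\in\mathbb R$ and tends to $\pm1$ as $s\to\pm\infty$, by dominated convergence. By (A4) and the intermediate value theorem, there is $\ell\in\ker A$ such that
$$z:=h(f+\ell)\in\mathcal B_0.$$
Then $z\in\mathcal D$, $g(z)=f+\ell$ and $(\ell,u-z)=0$. So (5) gives
$$\Phi(u)\ge\Phi(z)+(f,u-z)+c\|u-z\|^2.$$
Adding (9) shows that $u=z$.

Thus $u\in\mathcal D$ and $\mu=\ell-\tau^{-1}S(u-\bar u)\in V$. Applying $A$ gives the equation, since $P(u-\bar u)=0$. Comparing the minimizer $u$ with $\bar u$ gives the inequality. ∎

## 3. Proof of Theorem 1

**Uniqueness and (2).** The difference $w=u-\tilde u$ has $Pw=0$. By (3) and (7),
$$\frac12\frac d{dt}\|w\|_*^2+c\|w\|^2\le\lambda\|w\|_*^2.$$
Gronwall's lemma gives (2), and hence uniqueness.

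**Existence.** Let $0<\tau\le1$. Iterate Lemma 3 from $u^0=u_0$ to obtain $(u^n,\mu^n)$ for $n\ge1$. Let $(u_\tau,\mu_\tau)$ equal $(u^n,\mu^n)$ on $((n-1)\tau,n\tau]$, and let $U_\tau$ be the piecewise affine interpolant of the $u^n$. Then
$$U_\tau'+A\mu_\tau=0,\qquad \|U_\tau-u_\tau\|_*\le\tau\|\mu_\tau\|_V.$$
Summing the energy inequalities gives $\int_0^\infty\|A\mu_\tau\|_*^2\le C$. By Lemma 2, $\mu_\tau$ is bounded in $L^2(0,T;V)$ for every $T$.

For two step sizes $\tau,\sigma$, put $w=U_\tau-U_\sigma$, $\bar w=u_\tau-u_\sigma$ and $G=\|\mu_\tau\|_V+\|\mu_\sigma\|_V$. Then $w(0)=0$, $Pw=0$ and $\|w-\bar w\|_*\le(\tau+\sigma)G$. By (3) and (7),
$$\frac12\frac d{dt}\|w\|_*^2+c\|\bar w\|^2\le\lambda\|\bar w\|_*^2+(\tau+\sigma)G^2\le2\lambda\|w\|_*^2+C(\tau+\sigma)G^2.$$
By Gronwall's lemma, as $\tau\to0$, $U_\tau$ is Cauchy in $C([0,T];V')$ and $u_\tau$ is Cauchy in $L^2(0,T;H)$, for every $T$. They have the same limit $u$. It satisfies $u(0)=u_0$ and $u(t)\in\mathcal B_0$ for all $t\ge0$.

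Along a subsequence, $u_\tau\to u$ a.e. and $\mu_\tau\rightharpoonup\mu$ in $L^2(0,T;V)$. Hence $u'+A\mu=0$ and $u\in H^1(0,T;V')$. Moreover,
$$g(u_\tau)=\mu_\tau+\mathcal Ju_\tau\rightharpoonup\mu+\mathcal Ju\quad\text{in }L^2(X\times(0,T)).$$
Where $|u|=1$ we have $|g(u_\tau)|\to\infty$, so Fatou's lemma gives $|u|<1$ a.e. Therefore $g(u_\tau)\to g(u)$ a.e. Weak and a.e. limits agree, so $\mu=M(u)$. Lemma 2 now gives $u,\beta(u)\in L^2(0,T;H^1(X))$.

**Energy equality.** Put $e(t)=E(u(t))$ and $e_\tau(t)=\frac1\tau\int_t^{t+\tau}e$. We first show that $e_\tau(t)\to e(t)$ for *every* $t\ge0$.

Since $u$ is weakly continuous in $H$, the function $e$ is lower semicontinuous. So $\liminf e_\tau(t)\ge e(t)$. For the other direction, note that $\|u(s)-u(t)\|_*\le C\sqrt\tau$ for $s\in(t,t+\tau)$. For a.e. such $s$, (6) gives $e(s)\le e(t)+C\sqrt\tau\,\|\mu(s)\|_V+C\tau$. Averaging,
$$e_\tau(t)\le e(t)+C\|\mu\|_{L^2(t,t+\tau;V)}+C\tau,$$
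and the right side tends to $e(t)$.

Now write $\partial^\tau u(s)=(u(s+\tau)-u(s))/\tau$. Applying (6) in both directions gives, for a.e. $s$,
$$(\mu(s),\partial^\tau u)-\frac{\lambda\tau}2\|\partial^\tau u\|_*^2\ \le\ \partial^\tau e(s)\ \le\ (\mu(s+\tau),\partial^\tau u)+\frac{\lambda\tau}2\|\partial^\tau u\|_*^2.$$
Integrate over $(0,t)$. The middle term becomes $e_\tau(t)-e_\tau(0)$, which tends to $e(t)-e(0)$. Also $\partial^\tau u\to u'$ in $L^2(0,t;V')$ and $\mu(\cdot+\tau)\to\mu$ in $L^2(0,t;V)$. So both outer terms tend to $\int_0^t\langle u',\mu\rangle=-\int_0^t\langle A\mu,\mu\rangle$. This proves (1) and completes the proof of Theorem 1. ∎

## 4. Regularization

From now on (A1)–(A4) hold and $(u,\mu)$ is the solution from Theorem 1. We use the linear estimate
$$\|z\|_{H^2(X)}\le C(\|Az\|+\|z\|_V)\qquad(z\in V,\ Az\in H).\tag{10}$$
It follows from regularity for the Laplacian. If $Az=f$, then
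$$-\Delta z_\Omega=f_\Omega,\qquad -\Delta_\Gamma z_\Gamma+\partial_nz_\Omega=f_\Gamma,\tag{11}$$
with $\partial_nz_\Omega\in H^{-1/2}(\Gamma)$. Hence $z_\Gamma\in H^{3/2}(\Gamma)$. So $z_\Omega$ has Dirichlet datum in $H^{3/2}$ if $L=0$, and Neumann datum $-\chi[z]\in H^{1/2}$ if $L>0$. Thus $z_\Omega\in H^2(\Omega)$, and then $z_\Gamma\in H^2(\Gamma)$, with the corresponding bounds.

**Theorem 2** (cf. [LW, Theorem 2.5]). *For $L\in[0,\infty]$ and $t_0>0$,*
$$u,\ \mu,\ \beta(u)\in L^\infty(t_0,\infty;H^1(X)),\qquad \mu\in L^2_{\rm uloc}(t_0,\infty;H^2(X)),$$
$$u'\in L^\infty(t_0,\infty;V')\cap L^2_{\rm uloc}(t_0,\infty;H).$$

*Proof.* We may assume $t_0\le1$. Let $t\ge t_0$. Apply (2), with $T=2$, to $u(\cdot+\tau)$ and $u$, starting at a time $s\in(t-t_0,t)$. Averaging over $s$ and using (1) gives
$$\|\partial^\tau u(t)\|_*^2+\int_t^{t+1}\|\partial^\tau u\|^2\le\frac C{t_0}\int_0^\infty\|u'\|_*^2=\frac C{t_0}\int_0^\infty\langle A\mu,\mu\rangle\le\frac{C'}{t_0}.$$
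Letting $\tau\to0$ gives the bounds on $u'=-A\mu$. Lemma 2 and (10) give the rest. ∎

The $L^q$ bounds on $\beta(u)$ stated in [LW] follow by Sobolev embedding.

## 5. Strict separation without growth conditions

For the Neumann problem, strict separation was proved in [GGG] for $d=2$ and in [Po] for $d=3$; see also [Gi, GP]. These proofs, like that of [LW], use Moser or De Giorgi iteration and need quantitative conditions on $\beta$ near $\pm1$. We instead compare $\int(u-k)^+$ with a fixed function of $k$. The idea comes from mass-concentration comparison in symmetrization theory [Ta, Va].

**Theorem 3** (cf. [LW, Theorem 2.6]). *Let $L\in(0,\infty]$ and $t_0>0$. There is $\delta>0$ such that $\|u(t)\|_\infty\le1-\delta$ for all $t\ge t_0$. Moreover $\mu\in L^\infty(X\times(t_0,\infty))$ and $\mu'\in L^2_{\rm uloc}(t_0,\infty;H)$.*

As in [LW], the case $L=0$ is not covered.

*Proof.* For a.e. $t$, $\mu(t)\in H^2(X)\subset L^\infty(X)$, so $\beta(u(t))$ is bounded. After decreasing $t_0$, we may therefore assume $\|u(t_0)\|_\infty<1$.

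Fix $Y\in\{\Omega,\Gamma\}$. Level sets and unmarked integrals are taken in $Y$, and constants do not depend on $t\ge t_0$. Let $m_0$ be half the measure of the smallest component of $Y$, and put $v=\beta(u)$.

*Step 1: a test function.* Work at a time where the equation and the bounds of Theorem 2 hold and $u'\in H$. Let $\omega(s)=|\{u>s\}|$. For $-1<k<l<1$ with $\omega(k)\le m_0$, put
$$\eta=\beta(l)-\beta(k),\qquad \zeta=\min\Big\{\frac{(v-\beta(k))^+}\eta,\,1\Big\},\qquad p=\int|\nabla\zeta|.$$
The function $\zeta$ vanishes on at least half of each component of $Y$, so $\|\zeta\|_{W^{1,1}(Y)}\le Cp$. Since $W^{1,1}(Y)$ maps boundedly into $L^{3/2}(Y)$ and $L^1(\Gamma)$, and $0\le\zeta\le1$,
$$\omega(l)\le Cp^{3/2},\qquad \|\zeta\|_{L^{4/3}(\Gamma)}\le Cp^{3/4}.\tag{12}$$

We have $\nabla u=\nabla v/\beta'(u)$, and $u\nabla a-\nabla\mathcal Ju$ is bounded by (4). So (A2) and (A3) give
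$$\nabla\mu\cdot\nabla v\ge\Big(1+\frac{a-\gamma}{\beta'(u)}\Big)|\nabla v|^2-C|\nabla v|\ge\frac\alpha{1+\alpha}|\nabla v|^2-C|\nabla v|.$$
Also $\nabla\zeta=\eta^{-1}\mathbf 1_{\{k<u<l\}}\nabla v$, and $[\mu]$ is bounded in $L^4(\Gamma)$ by Theorem 2 and the trace theorem. Test the equation with $\zeta$, extended by zero to $X\setminus Y$. This is allowed because $L>0$. We obtain
$$\int u'\zeta\le-\frac{\alpha}{1+\alpha}\,\eta\int|\nabla\zeta|^2+C(p+p^{3/4}).\tag{13}$$

*Step 2: the barrier.* Since $v$ is bounded in $L^2(Y)$, we can choose $k_0\in(\|u(t_0)\|_\infty,1)$ with $|\{u(t)>k_0\}|\le m_0$ for a.e. $t\ge t_0$. For a small $\vartheta>0$, to be fixed below, put
$$\rho(k)=m_0^{1/6}-\vartheta\big(\beta(k)-\beta(k_0)\big).$$
Because $\beta(k)\to\infty$ as $k\to1$, the function $\rho$ vanishes at some $k_1\in(k_0,1)$. Define
$$Z(k,t)=\int(u(t)-k)^+-\int_k^{k_1}\rho(s)^6\,ds,\qquad \Lambda(t)=\max_{k_0\le k\le k_1}Z(k,t).$$
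Then $\Lambda(t_0)=0$ and $|\Lambda(t)-\Lambda(s)|\le\|u(t)-u(s)\|_{L^1}$. So $\Lambda$ is locally absolutely continuous by Theorem 2.

We claim that $\Lambda'\le0$ a.e. on $\{\Lambda>0\}$. This implies $\Lambda\le0$. In particular $Z(k_1,t)\le0$, that is, $u(t)\le k_1$ on $Y$ for all $t\ge t_0$.

*Step 3: proof of the claim.* Fix $t$ with $\Lambda(t)>0$. Excluding a null set, we may assume that the bounds above hold at $t$, and that $\Lambda$ and the $H$-valued function $u$ are differentiable at $t$. Let $k$ maximize $Z(\cdot,t)$. The identity
$$Z(l,t)-Z(k,t)=\int_k^l(\rho^6-\omega)\,ds$$
has three consequences.

- We have $\omega(k)\le\rho(k)^6\le m_0$. For $k=k_0$ this is the choice of $k_0$. If it failed for $k>k_0$, then $\omega>\rho^6$ just to the left of $k$, and $Z$ would be larger there.
- We have $k<k_1$. Otherwise $\omega(k_1)=0$ and $\Lambda(t)=0$.
- There are levels $l\downarrow k$ with $\omega(l)\ge\rho(l)^6$. Otherwise $Z$ would increase to the right of $k$.

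For such $l$ close to $k$, using (12),
$$|\{k<u<l\}|\le\rho(k)^6-\rho(l)^6\le6\vartheta\eta\,\rho(k)^5,\qquad 0<\rho(k)\le2\rho(l)\le Cp^{1/4}.$$
Since also $\rho(k)\le m_0^{1/6}$, we get $\rho(k)^5\le C\min\{p,p^{5/4}\}$. By Cauchy–Schwarz,
$$\eta\int|\nabla\zeta|^2\ge\frac{\eta\,p^2}{|\{k<u<l\}|}\ge\frac1{C\vartheta}\max\{p,p^{3/4}\}.$$
The constants here and in (13) do not depend on $\vartheta,t,k,l$. So if $\vartheta$ is fixed small enough, (13) gives $\int u'\zeta\le0$. Letting $l\downarrow k$ gives $\int_{\{u(t)>k\}}u'(t)\le0$.

Finally, for all $s\ge t_0$,
$$\Lambda(s)\ge\int_{\{u(t)>k\}}(u(s)-k)-\int_k^{k_1}\rho^6,$$
with equality at $s=t$. The two sides therefore have the same derivative at $t$. Hence $\Lambda'(t)\le0$, as claimed.

The lower bound on $u$ follows by applying the argument to $-u$, with nonlinearities $-\beta(-s)$ and $-\pi(-s)$. On $\{|u|\le1-\delta\}$, the map $M$ is bounded in $L^\infty$ and Lipschitz in $H$. With Theorem 2, this gives the assertions on $\mu$. ∎

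## 6. Convergence rates

Write $(u^L,\mu^L)$ for the solution with parameter $L$ and datum $u_0$. Let $\beta_\varepsilon=\varepsilon^{-1}(I-(I+\varepsilon\beta)^{-1})$ be the Yosida approximation. For the Neumann problem, the Yosida rate was studied in [GST].

**Theorem 4** (cf. [LW, Theorems 2.3 and 2.4]). *Fix $T>0$. The following hold with constants independent of the parameter that varies.*

**(a)** *Fix $L\in[0,\infty]$ and let $0<\varepsilon\le\varepsilon^*<1$. Let $u_\varepsilon\in H^1(0,T;V')\cap L^2(0,T;H)$ and $\mu_\varepsilon\in L^2(0,T;V)$ be any solution of the problem with $\beta_\varepsilon$ in place of $\beta$. Then $\mathcal N_L(u_\varepsilon-u)\le C\varepsilon^{1/2}$.*

**(b)** *$\mathcal N_0(u^L-u^0)\le CL^{1/2}$ for $0<L<\infty$.*

**(c)** *If (A4) holds for $L=\infty$, then $\mathcal N_\infty(u^L-u^\infty)\le CL^{-1/2}$ for all large $L$.*

*Proof.* (a) Put $w=u_\varepsilon-u$, $b=\beta_\varepsilon(u_\varepsilon)$ and $y=u_\varepsilon-\varepsilon b$. Then $b=\beta(y)$ and $w=(y-u)+\varepsilon b$. By Young's inequality and Cauchy–Schwarz, pointwise,
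$$\begin{aligned}(b-\beta(u))w&\ge\alpha(y-u)^2+\varepsilon b(b-\beta(u))\\&\ge\alpha(y-u)^2+\varepsilon^2b^2-\frac{\varepsilon\,\beta(u)^2}{4(1-\varepsilon)}\ \ge\ \frac\alpha{1+\alpha}w^2-C\varepsilon\,\beta(u)^2.\end{aligned}$$
So (A3) and (8) give
$$(\mu_\varepsilon-\mu,w)\ge c\|w\|^2-\lambda\|w\|_*^2-C\varepsilon\|\beta(u)\|^2.$$
Since $Pw=0$ and $\beta(u)\in L^2(0,T;H)$, the result follows from (3) and Gronwall's lemma.

For (b) and (c), note that $E$ does not depend on $L$. So (1) gives, uniformly in $0<L<\infty$,
$$\int_0^T\Big(\|\nabla\mu^L\|^2+\frac1L\|[\mu^L]\|_{L^2(\Gamma)}^2\Big)dt\le C.\tag{14}$$

(b) Take $V,A,P,S$ for $L=0$. Put $w=u^L-u^0$ and $\xi=\mu^L-\mu^0$. As in [LW], test both equations with $\zeta=Sw$. Here $[\zeta]=0$ and $A\zeta=w$, so $\|\zeta\|_{H^2}\le C\|w\|$ by (10). Green's formula and (11) give
$$\frac12\frac d{dt}\|w\|_*^2=-\int_X\nabla\xi\cdot\nabla\zeta=-(\xi,w)-\int_\Gamma[\mu^L]\,\partial_n\zeta_\Omega.$$
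The last integral is at most $\frac c2\|w\|^2+C\|[\mu^L]\|^2_{L^2(\Gamma)}$ in absolute value. Now apply (7), (14) and Gronwall's lemma.

(c) Take $V,A,P,S$ for $L=\infty$. Put $w=u^L-u^\infty$ and $\xi=\mu^L-\mu^\infty$. Then $w'+A\xi=f$, where $\langle f,z\rangle=-L^{-1}\int_\Gamma[\mu^L][z]$. Since $(Pw)'=Pf$,
$$\sup_{t\le T}\|Pw(t)\|_\infty+\|f\|_{L^2(0,T;V')}\le\frac CL\,\|[\mu^L]\|_{L^2(\Gamma\times(0,T))}.\tag{15}$$
By (14), the right side is $O(L^{-1/2})$. So for large $L$, $\|Pu^L\|_\infty$ stays uniformly below $1$ on $[0,T]$. Lemma 2 and (14) then bound $\mu^L$ in $L^2(0,T;V)$. Hence the right side of (15) is in fact $O(L^{-1})$. By (3) and (7),
$$\frac12\frac d{dt}\|w\|_*^2+c\|w\|^2\le(\lambda+1)\|w\|_*^2+\|f\|_*^2+\frac CL\|\xi\|.$$
The last two terms have time integral $O(L^{-1})$, and Gronwall's lemma finishes the proof. ∎

## References

- **[ABG]** H. Abels, S. Bosia, M. Grasselli, *Cahn–Hilliard equation with nonlocal singular free energies*, arXiv:1311.3642.
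- **[AL]** H. W. Alt, S. Luckhaus, *Quasilinear elliptic-parabolic differential equations*, Math. Z. 183 (1983), 311–341.
- **[AT]** H. Abels, Y. Terasawa, *Existence and nonlocal-to-local convergence for singular, anisotropic nonlocal Cahn–Hilliard equations*, arXiv:2512.01545.
- **[GGG]** C. G. Gal, A. Giorgini, M. Grasselli, *The nonlocal Cahn–Hilliard equation with singular potential: well-posedness, regularity and strict separation property*, J. Differential Equations 263 (2017), 5253–5297.
- **[Gi]** A. Giorgini, *On the separation property and the global attractor for the nonlocal Cahn–Hilliard equation in three dimensions*, arXiv:2303.06013.
- **[GP]** C. G. Gal, A. Poiatti, *Unified framework for the separation property in binary phase-segregation processes with singular entropy densities*, European J. Appl. Math. 36 (2025), 40–67.
- **[GST]** P. Gwiazda, J. Skrzeczkowski, L. Trussardi, *On the rate of convergence of Yosida approximation for the nonlocal Cahn–Hilliard equation*, arXiv:2306.12772.
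- **[GZ]** H. Gajewski, K. Zacharias, *On a nonlocal phase separation model*, J. Math. Anal. Appl. 286 (2003), 11–31.
- **[KNP]** N. Kenmochi, M. Niezgódka, I. Pawłow, *Subdifferential operator approach to the Cahn–Hilliard equation with constraint*, J. Differential Equations 117 (1995), 320–356.
- **[KS]** P. Knopf, A. Signori, *On the nonlocal Cahn–Hilliard equation with nonlocal dynamic boundary condition and boundary penalization*, J. Differential Equations 280 (2021), 236–291.
- **[LW]** M. Lv, H. Wu, *On the nonlocal Cahn–Hilliard equation with nonlocal dynamic boundary condition and singular potential: well-posedness, regularity and asymptotic limits*, arXiv:2410.15924.
- **[LW2]** M. Lv, H. Wu, *Long-time behavior of a nonlocal Cahn–Hilliard equation with nonlocal dynamic boundary condition and singular potentials*, arXiv:2509.10304.
- **[NSV]** R. H. Nochetto, G. Savaré, C. Verdi, *A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations*, Comm. Pure Appl. Math. 53 (2000), 525–589.
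- **[Po]** A. Poiatti, *The 3D strict separation property for the nonlocal Cahn–Hilliard equation with singular potential*, Anal. PDE 18 (2025), 109–139.
- **[Ta]** G. Talenti, *Elliptic equations and rearrangements*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697–718.
- **[Va]** J. L. Vázquez, *Symmetrization and mass comparison for degenerate nonlinear parabolic and related elliptic equations*, Adv. Nonlinear Stud. 5 (2005), 87–131.
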